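\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\title{Haldane's formula in Cannings models:\\ A necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fixation probability $\pi_N$ of a single beneficial mutant in a Cannings model with population size $N$, selective advantage $s_N$ and an arbitrary exchangeable paintbox. For every $N$ we show that $\pi_N$ is at least $1-s_N$ times the value given by Kimura's formula, and we bound the excess from both sides in terms of a Lindeberg ratio of the weights. It follows that, for $s_N\to0$, Haldane's formula holds if and only if $s_N$ is large compared with the pair coalescence probability and a Lindeberg condition is met. In particular, uniform square integrability of the rescaled weights suffices in the whole range $N^{-1}\ll s_N\ll 1$. This includes the case $s_N\sim N^{-1/2}$ conjectured by Boenkost, Gonz\'alez Casanova, Pokalyuk and Wakolbinger. For weights of Dirichlet type we also find the relation that replaces Haldane's formula when only the first moment is finite, and show that within this class Kingman attraction does not imply Haldane's formula. The proofs rest on an inequality for the harmonic number of the count of occupied boxes in an occupancy scheme, applied to the Cannings ancestral selection process in equilibrium.
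\end{abstract}

\section{Introduction}

A \emph{Cannings model} \cite{Ca} describes a haploid population of fixed size $N$ whose individuals have exchangeable offspring numbers. In the models with a \emph{paintbox representation}, each generation receives random probability weights $(W_1,\dots,W_N)$, and the children pick their parents independently according to these weights. Equal weights give the Wright-Fisher model. Directional selection enters by multiplying the weights of the wildtype individuals by $1-s_N$.

A basic quantity is the probability $\pi_N$ that the offspring of one beneficial mutant takes over the population; see \cite{PW} for the history of the problem. With $\rho_N^2:=N^2\E[W_1^2]$, which is asymptotically the neutral offspring variance, \emph{Haldane's formula} \cite{Ha} is the assertion
\begin{equation}\label{Haldane}
\pi_N\sim \frac{2s_N}{\rho_N^2}\qquad\text{as }N\to\infty .
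\end{equation}
For the Wright-Fisher model and $N^{-1}\ll s_N\ll1$ it follows from bounds of Moran \cite{Mo}. For a model from experimental evolution and $s_N\sim N^{-b}$, $0<b<1/2$, it was proved in \cite{GKWY}.

General paintboxes were treated by Boenkost, Gonz\'alez Casanova, Pokalyuk and Wakolbinger \cite{BGPW1}. Building on \cite{KN,GS}, they constructed the \emph{Cannings ancestral selection process (CASP)} and expressed $\pi_N$ through its equilibrium mean. Their Theorem 3.5 assumes
\begin{equation}\label{old}
\rho_N^2=\rho^2+O(N^{-1})\qquad\text{and}\qquad \E[W_1^3]=O(N^{-3}).
\end{equation}
It gives \eqref{Haldane} for $N^{-1+\eta}\le s_N\le N^{-2/3-\eta}$, with $\eta>0$, and up to $N^{-1/2-\eta}$ under an additional bound on moments of diverging order. In \cite{BGPW2} the same authors used Galton-Watson approximations to cover $N^{-1/2+\eta}\le s_N\le N^{-\eta}$ for weights \emph{of Dirichlet type}, $W_i=Y_i/(Y_1+\dots+Y_N)$, where the $Y_i$ are independent copies of a random variable $Y$ with an exponential moment. Both papers conjecture \eqref{Haldane} at the missing exponent $1/2$. Section 3 of \cite{BGPW2} also asks whether $\E[Y^4]<\infty$ is enough, and whether \eqref{Haldane} holds for all weights of Dirichlet type in the domain of attraction of Kingman's coalescent.

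We determine exactly when \eqref{Haldane} holds. Theorem \ref{ThmBounds} compares $\pi_N$ with Kimura's formula \cite{Ki} for every $N$ and every paintbox, with explicit constants. From it we derive in Theorem \ref{ThmCriterion} that, for $s_N\to0$, Haldane's formula is equivalent to $Ns_N/\rho_N^2\to\infty$ together with the Lindeberg condition
\begin{equation}\label{Lindeberg}
\E\big[W_1^2;\,NW_1>\eps\rho_N^2/s_N\big]=o\big(\E[W_1^2]\big)\qquad\text{for all }\eps>0 .
\end{equation}
Nothing is assumed about the dependence between the weights, and $\rho_N^2$ may diverge. Under \eqref{old} alone we obtain Kimura's formula with relative error $O(s_N)$ for every sequence $s_N\to0$ (Corollary \ref{CorBounded}). This contains \cite[Theorem 3.5]{BGPW1} and proves the conjecture on the exponent $1/2$.

Theorem \ref{ThmDirichlet} concerns weights of Dirichlet type and requires only $\E[Y]<\infty$, so that \eqref{Lindeberg} may fail. It answers both questions from \cite{BGPW2}: a finite second moment of $Y$ suffices for \eqref{Haldane}, whereas Kingman attraction does not. For tails of index $\alpha\in(1,2)$ it gives a fixation probability of order $s_N^{1/(\alpha-1)}$. This order was predicted by Okada and Hallatschek \cite{OH}, and the precise asymptotics was proved by Birkner, Boenkost, Dahmer and Pokalyuk \cite{BBDP} for a continuous time model with Beta$(2-\alpha,\alpha)$ reproduction. The latter paper also announces a corresponding result of Birkner, Dahmer and Eldon for a model with sampling from a pool of juveniles.

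Like \cite{BBDP}, we estimate the equilibrium mean of the ancestral process by applying stationarity to test functions. The main new ingredient is an inequality for the coalescence step that holds for all weights (Proposition \ref{PropKey}).

\section{Cannings models with selection}

\subsection{The paintbox and the frequency process}
We work with the model of \cite[Section 2]{BGPW1}. Let $N\ge2$ and $s_N\in(0,1)$, and let $\mathscr W=(W_1,\dots,W_N)$ be an exchangeable vector of non-negative random variables with sum $1$. Its law may depend on $N$ in any way. If a generation contains $k$ wildtype individuals, then the number of wildtype individuals in the next one is mixed binomial with parameters $N$ and
\[
\frac{(1-s_N)(W_1+\dots+W_k)}{1-s_N(W_1+\dots+W_k)} .
\]
The fixation probability $\pi_N$ is the probability that this Markov chain, started in $N-1$, is absorbed in $0$. We write
\[
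c_N:=N\,\E[W_1^2]\qquad\text{and}\qquad \rho_N^2:=Nc_N\ge1 .
\]
In the neutral model $c_N$ is the pair coalescence probability and $(1-\frac1N)\rho_N^2$ is the offspring variance. Kingman attraction is equivalent to M\"ohle's condition \cite{M1}, which here reads $c_N\to0$ and $\E[W_1^3]=o(\E[W_1^2])$.

\subsection{The Cannings ancestral selection process}\label{SecCASP}
Given $\mathscr W$, throw balls independently into $N$ boxes, where box $i$ has probability $W_i$. Let $C_h$ be the number of boxes occupied by the first $h$ balls. The CASP is the Markov chain on $[N]:=\{1,\dots,N\}$ whose transition from a state $a$ has two steps. The \emph{branching step} replaces $a$ by a sum $H$ of $a$ independent geometric random variables on $\N=\{1,2,\dots\}$ with success probability $1-s_N$. The \emph{coalescence step} replaces $H$ by $C_H$, where $(C_h)_{h\ge1}$ is independent of $H$.

The state $1$ can be reached from every state in one transition, so the stationary distribution is unique. Let $A_{\rm eq}$ have this distribution. The only result that we take from \cite{BGPW1} is the following consequence of the sampling duality proved there.

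\begin{proposition}[{\cite[Corollary 3.3]{BGPW1}}]\label{PropDual}
For every $N$, every paintbox and every $s_N\in(0,1)$ one has $\pi_N=\E[A_{\rm eq}]/N$.
\end{proposition}

\subsection{Kimura's formula and the Lindeberg ratio}
Put
\[
\lambda_N:=\frac{2s_N}{c_N},\qquad \kappa_N:=\frac{\lambda_N}{1-e^{-\lambda_N}},\qquad
\pi_N^{\rm K}:=\frac{\kappa_N}{N}=\frac{2s_N/\rho_N^2}{1-\exp(-2Ns_N/\rho_N^2)} .
\]
We refer to $\pi_N^{\rm K}$ as \emph{Kimura's formula}. Note that $\lambda_N\le\kappa_N\le1+\lambda_N$. The \emph{Lindeberg ratio} $\ell_N$ is defined by
\[
L_N(x):=\frac{\E[W_1^2\,(1\wedge xW_1)]}{\E[W_1^2]}\quad(x\ge0),\qquad \ell_N:=L_N(\lambda_N).
\]
Since $\eps\1_{\{z>\eps\}}\le 1\wedge z\le\eps+\1_{\{z>\eps\}}$ for $z\ge0$ and $\eps\in(0,1)$, Condition \eqref{Lindeberg} is equivalent to $\ell_N\to0$.

\section{Main results}

\subsection{Bounds for finite populations}

\begin{theorem}[Comparison with Kimura's formula]\label{ThmBounds}
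Let $N\ge 2$, the paintbox and $s_N\in(0,1)$ be arbitrary, and define $r_N$ by
\[
\pi_N=(1-s_N)\,\pi_N^{\rm K}\,(1+r_N).
\]
\begin{itemize}
\item[a)] One has $r_N\ge10^{-6}\,(1\wedge\lambda_N)^2\,\ell_N$. In particular, $\pi_N\ge(1-s_N)\pi^{\rm K}_N\ge 2s_N(1-s_N)/\rho_N^2$.
\item[b)] If $\ell_N\le 1/8$, then $r_N\le4\ell_N$.
\end{itemize}
\end{theorem}

Thus $r_N$ is of exact order $\ell_N$ when $\lambda_N\ge1$ and $\ell_N\le1/8$. The constants have not been optimised.

\subsection{A criterion for Haldane's formula}

\begin{theorem}[Kimura's and Haldane's formula]\label{ThmCriterion}
Consider any sequence of paintboxes and any sequence $s_N\to0$.
\begin{itemize}
\item[a)] $\pi_N\sim\pi_N^{\rm K}$ holds if and only if \eqref{Lindeberg} holds.
\item[b)] Haldane's formula \eqref{Haldane} holds if and only if $s_N/c_N\to\infty$ and \eqref{Lindeberg} holds.
\end{itemize}
\end{theorem}

\begin{corollary}[Bounded offspring variance]\label{CorBounded}
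Assume that $\rho_N^2\to\rho^2<\infty$.
\begin{itemize}
\item[a)] The asymptotics $\pi_N\sim2s_N/\rho^2$ holds for all sequences with $N^{-1}\ll s_N\ll1$ if and only if the random variables $(NW_1)^2$, $N\ge2$, are uniformly integrable.
\item[b)] Under \eqref{old}, for every sequence $s_N\to0$,
\[
\pi_N=\frac{2s_N/\rho^2}{1-\exp(-2Ns_N/\rho^2)}\,\big(1+O(s_N)\big).
\]
\end{itemize}
\end{corollary}

These results are proved in Section \ref{SecEq}, after preparations in Section \ref{SecCoal}. The idea is most easily seen for the bound $\pi_N\ge2s_N(1-s_N)/\rho_N^2$. Measure a state $a$ of the CASP by the harmonic number $\psi(a):=\sum_{j=1}^{a-1}1/j$. From any state, the branching step raises $\psi$ on average by $-\ln(1-s_N)\ge s_N$. We show that a coalescence step from $h$ lines lowers $\psi$ on average by at most $c_Nh/2$, however many collisions occur. In equilibrium gain and loss are equal, so the mean number of lines after branching is at least $2s_N/c_N$, and Proposition \ref{PropDual} gives the bound. A modification of $\psi$ produces the denominator in Kimura's formula. The slack in the estimate of the coalescence step is controlled from both sides by $L_N(h)$, and this leads to both parts of Theorem \ref{ThmBounds}.

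\begin{remark}\label{RemMain}
\begin{itemize}
\item[a)] (The exponent $1/2$) Under \eqref{old} this exponent plays no role. Without the third moment bound it can be a true threshold. Give each individual the weight $(1-N^{-1/2})/N$, and add $N^{-1/2}$ to the weight of one uniformly chosen individual. Then $\rho_N^2=2-1/N$, M\"ohle's condition holds, and $\ell_N=(\frac12+o(1))(1\wedge N^{1/2}s_N)+O(s_N)$. So, among sequences $s_N\to0$, Haldane's formula holds precisely for $N^{-1}\ll s_N\ll N^{-1/2}$. Paintboxes with one large weight were already used in \cite[Section 3]{BGPW2} to show that M\"ohle's condition does not imply \eqref{Haldane}.
\item[b)] (Related ideas) An extremal role of Wright-Fisher drift for the fixation of new mutants was pointed out by Der, Epstein and Plotkin \cite{DEP} in the setting of scaling limits under weak selection. Theorem \ref{ThmBounds}a) is a statement of this kind for finite $N$ and all selection strengths. Lyapunov functions for branching-coalescing processes also appear in Foucart's work \cite{Fo} on $\Lambda$-Wright-Fisher processes.
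\end{itemize}
\end{remark}

\subsection{Weights of Dirichlet type}
Let $Y,Y_1,Y_2,\dots$ be i.i.d.\ and strictly positive with finite mean, and let
\begin{equation}\label{Dir}
W_i=\frac{Y_i}{Y_1+\dots+Y_N},\qquad\text{where without loss of generality }\E[Y]=1 .
\end{equation}
Define $\chi(0):=0$ and
\[
\chi(p):=\frac1p\,\E\big[e^{-pY}-1+pY\big],\qquad p>0 .
\]
This function increases continuously from $0$ to $1$. A Galton-Watson process with mixed Poisson$(Y/(1-s))$ offspring survives with probability $(1-s)\chi^{-1}(s)$.

\begin{theorem}[Finite mean]\label{ThmDirichlet}
Assume \eqref{Dir} and $\chi(1/N)\ll s_N\ll1$. Then $\chi(\pi_N)\sim s_N$.
\end{theorem}

\begin{corollary}\label{CorDirichlet}
Assume \eqref{Dir} and $s_N\to0$, and let $\gamma>0$.
\begin{itemize}
\item[a)] If $\E[Y^2]<\infty$ and $s_N\gg N^{-1}$, then $\pi_N\sim2s_N/\E[Y^2]$.
\item[b)] If $\PP(Y>y)\sim\gamma y^{-2}$ and $s_N\gg N^{-1}\ln N$, then M\"ohle's condition holds, and
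\[
\pi_N\sim\frac{s_N}{\gamma\ln(1/s_N)}\sim\frac{\ln N}{\ln(1/s_N)}\cdot\frac{2s_N}{\rho_N^2}.
\]
For $s_N=N^{-b}$, $0<b<1$, the fixation probability thus exceeds Haldane's value by the factor $1/b$.
\item[c)] If $\PP(Y>y)\sim\gamma y^{-\alpha}$ with $1<\alpha<2$, and $s_N\gg N^{1-\alpha}$, then
\[
\pi_N\sim\Big(\frac{(\alpha-1)\,s_N}{\gamma\,\Gamma(2-\alpha)}\Big)^{1/(\alpha-1)} .
\]
\end{itemize}
\end{corollary}

The proofs are given in Section \ref{SecDir}.

\section{Inequalities for the coalescence step}\label{SecCoal}

From now on we mostly drop the subscript $N$ from $s_N,c_N,\lambda_N,\kappa_N,L_N,\ell_N$ and $r_N$. We measure the effect of the coalescence step by
\[
\Phi(h):=\frac{\E[h-C_h]}{h}\qquad\text{and}\qquad D(h):=\E[\psi(h)-\psi(C_h)]=\E\Big[\sum_{j=C_h}^{h-1}\frac1j\Big].
\]
Since $\E[C_h]=N\,\E[1-(1-W_1)^h]$, the function $\Phi$ extends to real $x\ge1$ by
\begin{equation}\label{Phi}
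\Phi(x)=1-\frac Nx\,\E\big[1-(1-W_1)^x\big]=N\,\E\Big[W_1\int_0^1\big(1-(1-uW_1)^{x-1}\big)\,du\Big].
\end{equation}
We will also use the increasing concave function
\[
\varphi(z):=\int_0^1(1-e^{-uz})\,du,\qquad z\ge0,
\]
which satisfies $\varphi(0)=0$ and $z\varphi(z)=e^{-z}-1+z$.

\begin{lemma}[Mean number of collisions]\label{LemPhi}
On $[1,\infty)$ the function $\Phi$ is non-decreasing and $x\mapsto x\Phi(x)$ is convex. Moreover $\Phi(2)=c/2$, and for $x\ge0$
\begin{equation}\label{Philower}
\Phi(1+x)\ \ge\ N\,\E[W_1\varphi(xW_1)]\ \ge\ \frac{cx}2\big(1-L(x/3)\big).
\end{equation}
\end{lemma}
\begin{proof}
The first three claims are read off from \eqref{Phi}. The first inequality in \eqref{Philower} follows from $(1-uW_1)^x\le e^{-uxW_1}$. For the second, $\varphi(z)\ge\max\{0,\frac z2-\frac{z^2}6\}=\frac z2\big(1-(1\wedge\frac z3)\big)$.
\end{proof}

Unlike $\Phi$, the function $D$ depends on the joint law of the weights. Nevertheless it has an upper bound that involves only the law of $W_1$.

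\begin{proposition}[Loss in the harmonic number]\label{PropKey}
For every paintbox and every $h\in\N$,
\[
D(h)\le\frac{ch}2\Big(1-\frac{L(h)}{400}\,\1_{\{h\ge4\}}\Big).
\]
\end{proposition}

We prepare the proof with two lemmata for deterministic weights $(w_i)$. Boxes of weight zero are discarded. Let $Z_1,Z_2,\dots$ be the boxes of the successive balls and $\mathcal O_n:=\{Z_1,\dots,Z_n\}$, so that $C_n=|\mathcal O_n|$. Given the balls, let $J_n$ be uniformly distributed on $\mathcal O_n$, and put $\bar w_n:=\E[w_{J_n}]$.

\begin{lemma}[A typical occupied box gets lighter]\label{LemMono}
For every non-decreasing function $F$, the sequence $\E[F(w_{J_n})]$, $n\ge1$, is non-increasing. In particular it is bounded by its first term $\sum_iw_iF(w_i)$.
\end{lemma}
\begin{proof}
The average of $F(w_j)$ over the occupied boxes changes only if the new ball opens a new box. Therefore
\[
\E[F(w_{J_{n+1}})]-\E[F(w_{J_n})]=\E\Big[\frac{\1_{\{Z_{n+1}\notin\mathcal O_n\}}}{C_n(C_n+1)}\sum_{j\in\mathcal O_n}\big(F(w_{Z_{n+1}})-F(w_j)\big)\Big].
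\]
We split this expectation according to the partition $\Pi$ of the balls $1,\dots,n+1$ into those sharing a box. The partition determines $C_n$, and it contributes only if $\{n+1\}$ is a block. Fix such a $\Pi$ and another one of its blocks, of size $m\ge1$. For $i\ne j$, the probability that the partition is $\Pi$, that $Z_{n+1}=i$, and that the chosen block lies in box $j$, has the form $w_iw_j^mR_{ij}$. Here $R_{ij}=R_{ji}\ge0$ accounts for placing the remaining blocks in distinct boxes other than $i$ and $j$. The contribution of $\Pi$ and the chosen block is thus a positive multiple of
\[
\sum_{i\ne j}w_iw_j^mR_{ij}\big(F(w_i)-F(w_j)\big)
=\frac12\sum_{i\ne j}w_iw_jR_{ij}\big(w_j^{m-1}-w_i^{m-1}\big)\big(F(w_i)-F(w_j)\big)\le0 . \qedhere
\]
\end{proof}

\begin{lemma}[Reciprocal of the number of occupied boxes]\label{LemRec}
For $n\ge2$,
\[
\E\Big[\frac1{C_n}\Big]\ \ge\ \frac1n+\frac{\bar w_{n-1}}2+\frac{\1_{\{n\ge3\}}}{100}\,\E\big[w_{J_n}(1\wedge nw_{J_n})\big].
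\]
\end{lemma}
\begin{proof}
Tile $(0,1]$ by intervals $(a_i,b_i]$ of lengths $w_i$, arranged in a uniformly random order that is independent of the balls. We can then take $J_n$ to be the rightmost box in $\mathcal O_n$. Given the order, the event $\{J_n=i\}$ has probability $b_i^n-a_i^n$, and $\{J_n=Z_1=i\}$ has probability $w_ib_i^{n-1}$. Hence
\begin{equation}\label{Riemann}
\E[1/C_n]=\PP(J_n=Z_1)=\E\Big[\sum_iw_ib_i^{n-1}\Big].
\end{equation}
(For equal weights this is a classical formula of Pathak \cite{Pa}.) We compare the Riemann sum in \eqref{Riemann} with $1/n=\sum_i(b_i^n-a_i^n)/n$. Since $\bar w_{n-1}=\E[\sum_iw_i(b_i^{n-1}-a_i^{n-1})]$, we get
\begin{equation}\label{trapez}
\E\Big[\frac1{C_n}\Big]-\frac1n=\frac{\bar w_{n-1}}2+\E\Big[\sum_iT(a_i,b_i)\Big],
\end{equation}
where, for $0\le a<b\le1$ and $w=b-a$,
\[
T(a,b):=\frac w2(a^{n-1}+b^{n-1})-\frac{b^n-a^n}n=\frac w{2n}\sum_{j=0}^{n-1}(b^j-a^j)(b^{n-1-j}-a^{n-1-j}).
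\]
The last equality follows from $b^n-a^n=w\sum_{j=0}^{n-1}a^jb^{n-1-j}$. In particular $T\ge0$, which settles the case $n=2$.

Let $n\ge3$ and $z:=a/b\le1-w$. By concavity in $j$ we have $1-z^j\ge\frac jn(1-z^n)$ for $0\le j\le n$. Also, $\sum_{j=0}^{n-1}j(n-1-j)=n(n-1)(n-2)/6$. Thus
\[
T(a,b)\ge\frac{(n-1)(n-2)}{12n^2}\,w\,b^{n-1}(1-z^n)^2\ge\frac w{54}\,(1-e^{-nw})\,(b^n-a^n)\ge\frac{w\,(1\wedge nw)}{100}\,(b^n-a^n),
\]
where the last step uses $1-e^{-x}\ge(1-e^{-1})(1\wedge x)$. Inserting this into \eqref{trapez} proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropKey}]
Consider first deterministic weights, and put $q:=\sum_iw_i^2$. Then $D(1)=0$ and $D(2)=q$. Given the first $n$ balls, the next one opens a new box with probability $1-\sum_{j\in\mathcal O_n}w_j$, and in that case $\psi(C_{n+1})-\psi(C_n)=1/C_n$. Hence
\[
D(n+1)-D(n)=\frac1n-\E\Big[\frac1{C_n}\Big]+\bar w_n .
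\]
Let $n\ge2$. The function $F_n(w):=w\big(1-\frac1{50}\1_{\{n\ge3\}}(1\wedge nw)\big)$ is increasing. By Lemma \ref{LemRec}, the inequality $\bar w_{n-1}\ge\bar w_n$ from Lemma \ref{LemMono}, and Lemma \ref{LemMono} once more,
\[
D(n+1)-D(n)\le\frac12\,\E[F_n(w_{J_n})]\le\frac12\sum_iw_iF_n(w_i)=\frac q2-\frac{\1_{\{n\ge3\}}}{100}\sum_iw_i^2(1\wedge nw_i).
\]
We sum over $2\le n\le h-1$. For $h\ge4$,
\[
\sum_{n=3}^{h-1}(1\wedge nw)\ge(1\wedge hw)\sum_{n=3}^{h-1}\frac nh=(1\wedge hw)\,\frac{(h-3)(h+2)}{2h}\ge\frac h8\,(1\wedge hw).
\]
This gives, for all $h\ge1$,
\[
D(h)\le\frac h2\sum_iw_i^2-\frac h{800}\,\1_{\{h\ge4\}}\sum_iw_i^2(1\wedge hw_i).
\]
For a random paintbox we apply this conditionally on $\mathscr W$ and take expectations.
\end{proof}

\section{The CASP in equilibrium. Proof of Theorems \ref{ThmBounds} and \ref{ThmCriterion}}\label{SecEq}

Let $A:=A_{\rm eq}$, let $H$ be the result of a branching step from $A$, and put $\mu:=\E[H]$. All moments of $H$ are finite, and $C_H$ has the same law as $A$. Since $\E[A]=(1-s)\mu$, Proposition \ref{PropDual} gives
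\begin{equation}\label{mu}
\pi_N=\frac{(1-s)\mu}N\qquad\text{and}\qquad 1+r=\frac\mu\kappa .
\end{equation}
We record some properties of $L$. It is non-decreasing and concave with $L(0)=0$. Together with $W_1\le1$ this yields
\begin{equation}\label{Lprop}
L(2x)\le2L(x),\qquad \ell\le\lambda L(1),\qquad \ell\le1\wedge\lambda .
\end{equation}
Let $W^*$ have the size-biased law of $W_1$, so that $\E[W^*]=c$. By Jensen's inequality,
\begin{equation}\label{sl}
\ell=\frac1c\,\E[W^*(1\wedge\lambda W^*)]\ge\frac1c\,\E\Big[\frac{\lambda (W^*)^2}{1+\lambda W^*}\Big]\ge\frac{\lambda c}{1+\lambda c}=\frac{2s}{1+2s}.
\end{equation}

\begin{lemma}[Balance of branching and coalescence]\label{LemBalance}
Let $g:\N\to(0,\infty)$ be non-decreasing with $g(n)/n$ non-increasing. Put $g(0):=0$ and $t:=-\ln(1-s)$. Then
\begin{align}
s\,\E[g(H)]&\le\E[g(H-1)D(H)],\label{bal1}\\
t\,\E[g(H)]&\ge\frac c2\,\E\Big[Hg(H-1)\Big(1-L\Big(\frac{H-1}3\Big)\Big)\Big].\label{bal2}
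\end{align}
\end{lemma}
\begin{proof}
The function $f(n):=\sum_{j=1}^{n-1}g(j)/j$ grows at most linearly. By stationarity,
\[
\Delta:=\E[f(H)-f(A)]=\E[f(H)-f(C_H)].
\]
Let $(B_u)_{u\ge0}$ be a Yule process with rate $1$ and $B_0=A$. At time $t$ each initial individual has a geometric number of descendants with parameter $e^{-t}=1-s$, so we may take $H=B_t$. Dynkin's formula gives $\Delta=\int_0^t\E[g(B_u)]\,du$. For $u\le t$ we have $g(B_u)\le g(B_t)\le g(B_u)B_t/B_u$ and $\E[B_t\mid B_u]=e^{t-u}B_u$. Hence $e^{u-t}\,\E[g(H)]\le\E[g(B_u)]\le\E[g(H)]$, and integration yields
\[
s\,\E[g(H)]\le\Delta\le t\,\E[g(H)].
\]
On the other hand, $\frac{g(h-1)}{h-1}\le\frac{g(j)}j\le\frac{g(h-1)}j$ for $1\le j\le h-1$. Summing over $C_h\le j\le h-1$ we get, for $h\ge2$,
\[
g(h-1)\,\frac{h\,\Phi(h)}{h-1}\le\E[f(h)-f(C_h)]\le g(h-1)D(h).
\]
The value $h=1$ contributes nothing to $\Delta$. Now \eqref{bal1} follows, and so does \eqref{bal2} in view of \eqref{Philower}.
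\end{proof}

The number $\kappa$ is the mean of a Poisson$(\lambda)$ random variable conditioned to be positive, which is the equilibrium of the ancestral selection graph in the diffusion limit \cite{Ma}. Our test function solves a Stein-Chen equation (cf.\ \cite{Ch}) for this law.

\begin{lemma}[The test function]\label{LemStein}
The function $g(n):=1-\kappa\int_0^1x^ne^{-\lambda x}\,dx$, $n\ge0$, satisfies the assumptions of Lemma \ref{LemBalance}, as well as $\frac n{n+1}\le g(n)\le1$ and
\begin{equation}\label{Stein}
\mu-\kappa=\E[Hg(H-1)]-\lambda\,\E[g(H)].
\end{equation}
\end{lemma}
\begin{proof}
Clearly $g(0)=0$, $g$ is increasing, and $g\le1$. For $n\ge1$, integration by parts gives
\[
\frac{g(n)}n=\int_0^1x^{n-1}\,\frac{1-e^{-\lambda x}}{1-e^{-\lambda}}\,dx .
\]
This decreases in $n$. It is at least $1/(n+1)$, because the fraction under the integral is at least $x$ by concavity. The integrals $I_n:=\int_0^1x^ne^{-\lambda x}dx$ satisfy $nI_{n-1}-\lambda I_n=e^{-\lambda}$. Therefore
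\[
ng(n-1)-\lambda g(n)=n-\lambda-\kappa e^{-\lambda}=n-\kappa,\qquad n\ge1,
\]
which implies \eqref{Stein}.
\end{proof}

The next two lemmata give the rough information on the law of $H$ that is needed for the error terms.

\begin{lemma}[Probability of at least four lines]\label{LemFour}
One has $\PP(H\ge4)\ge\lambda^3/\big((\lambda+2)(\lambda+6)(\lambda+12)\big)$.
\end{lemma}
\begin{proof}
For $a\le n$, the formula $\PP(H=n\mid A=a)=\binom{n-1}{a-1}(1-s)^as^{n-a}$ shows that $\PP(H=n+1\mid A=a)\ge s\,\PP(H=n\mid A=a)$. The random variables $A$ and $C_H$ have the same law and are both at most $H$. Thus
\[
s\,\PP(H=n)\le\PP(A\le n<H)=\PP(C_H\le n<H)\le\PP(C_{n+1}\le n)\,\PP(H>n)\le\binom{n+1}2c\;\PP(H>n).
\]
It follows that $\PP(H>n)\ge\frac\lambda{\lambda+n(n+1)}\PP(H\ge n)$. Apply this with $n=1,2,3$.
\end{proof}

\begin{lemma}[Second factorial moment]\label{LemSecond}
If $\ell\le1/8$, then $v:=\E[H(H-1)]/\mu\le6\lambda$.
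\end{lemma}
\begin{proof}
The mean and variance of the negative binomial distribution give
\[
(1-s)^2\,\E[H(H-1)]=\E[A(A-1)]+2s\,\E[A].
\]
By stationarity, $\E[A(A-1)]\le\E[C_H(H-1)]=\E[H(H-1)(1-\Phi(H))]$. Combining the two relations we obtain $\E[H(H-1)\Phi(H)]\le2s\mu(v+1)$. Let $1+X$ have the size-biased law of $H$, so that $\E[X]=v$, and put $\Psi(x):=\frac2c\Phi(1+x)$. The last inequality becomes
\begin{equation}\label{secondineq}
\E[X\Psi(X)]\le2\lambda(v+1).
\end{equation}
Let $\lambda\le1/4$. Since $X$ is integer-valued and $\Psi(x)\ge\Psi(1)=1$ for $x\ge1$, we get $v\le2\lambda(v+1)$, and hence $v\le4\lambda$.

Let $\lambda>1/4$. For $x\le6\lambda$ we have $L(x/3)\le2\ell\le1/4$ by \eqref{Lprop}. So Lemma \ref{LemPhi} gives $\Psi(x)\ge\frac34(x\wedge6\lambda)$ for all $x\ge0$. As $x(x\wedge6\lambda)\ge6\lambda x-9\lambda^2$, we infer from \eqref{secondineq} that $\frac34(6v-9\lambda)\le2(v+1)$. Thus $v\le\frac{27}{10}\lambda+\frac45\le6\lambda$.
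\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBounds}]
Let $g$ be as in Lemma \ref{LemStein}.

a) By \eqref{bal1} and Proposition \ref{PropKey},
\[
\lambda\,\E[g(H)]\le\E[Hg(H-1)]-\frac1{400}\,\E[Hg(H-1)L(H);\,H\ge4].
\]
With \eqref{Stein} and $g(3)\ge3/4$ this gives
\begin{equation}\label{gap}
\mu-\kappa\ge\frac3{1600}\,E,\qquad\text{where } E:=\E[HL(H);\,H\ge4].
\end{equation}
In particular $\mu\ge\kappa\ge\lambda$. If $\lambda\ge8$, then \eqref{Lprop} yields
\[
E\ge L(\lambda/2)\,\E[H;\,H\ge\lambda/2]\ge\frac\ell2\Big(\mu-\frac\lambda2\Big)\ge\frac{\kappa\ell}4 .
\]
If $\lambda<8$, then Lemma \ref{LemFour}, \eqref{Lprop} and $\kappa\le1+\lambda$ yield
\[
E\ge4L(1)\,\PP(H\ge4)\ge\frac{4\ell}\lambda\cdot\frac{\lambda^3}{2800}=\frac{\lambda^2\ell}{700}\ge\frac{\kappa\,(1\wedge\lambda)^2\ell}{1400}.
\]
In both cases the claim follows from \eqref{gap} and \eqref{mu}, since $3/(1600\cdot1400)>10^{-6}$.

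b) We combine \eqref{Stein} with \eqref{bal2} and use $g\le1$ and $\lambda\le\kappa$. This gives
\[
\mu-\kappa\le\kappa\Big(\frac ts-1\Big)+\E\Big[H\,L\Big(\frac{H-1}3\Big)\Big].
\]
By Jensen's inequality for the size-biased law of $H$ and by Lemma \ref{LemSecond}, the last expectation is at most $\mu L(v/3)\le\mu L(2\lambda)\le2\ell\mu$. Hence $(1-2\ell)\mu\le\kappa t/s$. From \eqref{sl} we get $s\le\frac\ell{2(1-\ell)}\le\ell$, and so $t/s\le1+\frac s{2(1-s)}\le1+\ell$. Therefore
\[
r\le\frac{1+\ell}{1-2\ell}-1=\frac{3\ell}{1-2\ell}\le4\ell . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCriterion}]
By Theorem \ref{ThmBounds}a) and \eqref{Lprop} we have $r_N\ge10^{-6}\ell_N^3$. Together with Theorem \ref{ThmBounds}b) this shows that $r_N\to0$ if and only if $\ell_N\to0$, which is part a). For part b) write
\[
\frac{\pi_N}{2s_N/\rho_N^2}=(1-s_N)\cdot(1+r_N)\cdot\frac1{1-e^{-\lambda_N}} .
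\]
The first factor tends to $1$, and the other two are at least $1$. So the product tends to $1$ if and only if $r_N\to0$ and $\lambda_N\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorBounded}]
With $\xi_N:=NW_1$ we have
\begin{equation}\label{ellxi}
\ell_N=\rho_N^{-2}\,\E\big[\xi_N^2\,\big(1\wedge(2s_N\xi_N/\rho_N^2)\big)\big].
\end{equation}
a) The condition $s_N/c_N\to\infty$ is now equivalent to $Ns_N\to\infty$. For every $M>0$, \eqref{ellxi} gives $\ell_N\le2Ms_N+\E[\xi_N^2;\,\xi_N>M]$. So uniform integrability implies $\ell_N\to0$ whenever $s_N\to0$, and Theorem \ref{ThmCriterion}b) applies.

Suppose that uniform integrability fails. Since $\xi_N\le N$, there are $\delta>0$ and $N_2<N_3<\cdots$ with $\E[\xi_{N_k}^2;\,\xi_{N_k}>k]\ge\delta$, and necessarily $N_k>k$. Put $s_{N_k}:=k^{-1/2}$, and $s_N:=N^{-1/2}$ for all other $N$. Then $N^{-1}\ll s_N\ll1$, but $\liminf_k\ell_{N_k}\ge\delta/\rho^2$ by \eqref{ellxi}. By Theorem \ref{ThmCriterion}b), Haldane's formula fails for this sequence.

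b) By \eqref{ellxi} and \eqref{old}, $\ell_N\le2s_N\E[\xi_N^3]=O(s_N)$. Theorem \ref{ThmBounds} thus gives $\pi_N=\pi_N^{\rm K}(1+O(s_N))$. Moreover $\lambda_N=2Ns_N/\rho^2+O(s_N)$. On $(0,\infty)$ the function $x/(1-e^{-x})$ is at least $1$ and has its derivative in $[0,1]$. Replacing $\lambda_N$ by $2Ns_N/\rho^2$ therefore changes $\kappa_N$ by a factor $1+O(s_N)$.
\end{proof}

\section{The coalescence step for weights of Dirichlet type. Proof of Theorem \ref{ThmDirichlet}}\label{SecDir}

Throughout this section we assume \eqref{Dir} and write $S:=Y_2+\dots+Y_N$. Since $\chi(p)=\E[Y\varphi(pY)]$, the function $\chi$ is, like $\varphi$, increasing and concave and vanishes at $0$. In particular both functions are subadditive, and multiplying the argument by $a\ge1$ multiplies the value by at most $a$.

When \eqref{Lindeberg} fails, Proposition \ref{PropKey} is too crude. The independence of the $Y_i$ allows the following replacement.

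\begin{lemma}[Loss in the harmonic number for Dirichlet-type weights]\label{LemDir}
For every $\eps\in(0,1)$ there are $\beta,\delta>0$ such that, with $n_0:=\lfloor\delta N\rfloor$, for all large $N$ and all $h\in\N$,
\[
D(h)\le\frac{\chi(h/N)}{(1-\eps)^2}+N^2e^{-\beta N}+\frac h{n_0}\,\1_{\{h>n_0\}} .
\]
\end{lemma}
\begin{proof}
Choose $M\ge1$ with $\E[Y\wedge M]\ge1-\eps/3$, and put $\delta:=\eps/(3M)$. By Hoeffding's inequality there is a $\beta>0$ such that the event
\[
\mathcal G:=\Big\{\sum_{i=2}^N(Y_i\wedge M)\ge(1-2\eps/3)N\Big\}
\]
satisfies $\PP(\mathcal G^c)\le e^{-\beta N}$ for large $N$. On $\mathcal G$, the sum $S$ remains at least $(1-\eps)N$ after removal of any $n_0$ of its terms.

Let $h\le n_0$, and let $\nu_i$ be the number of balls among the first $h$ that land in box $i$. Since $h-C_h=\sum_i(\nu_i-1)_+$, exchangeability gives
\begin{equation}\label{Dnu}
D(h)\le\E\Big[\frac{h-C_h}{C_h}\Big]=N\,\E\Big[\frac{(\nu_1-1)_+}{C_h}\Big].
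\end{equation}
The event $\mathcal G^c$ contributes at most $N^2e^{-\beta N}$ to the right-hand side.

Now condition on values of $Y_1,\dots,Y_N$ for which $\mathcal G$ occurs, and write $\E_Y$ for the conditional expectation. Given also $\nu_1=j\ge1$, the other $h-j$ balls fall independently into the boxes $i\ge2$ with probabilities $Y_i/S$. Whatever its predecessors did, each of them opens a new box with probability at least $\theta:=(1-\eps)N/S$. So $C_h$ stochastically dominates $1+{\rm Bin}(h-j,\theta)$, and
\[
\E_Y[1/C_h\mid\nu_1=j]\le\frac1{\theta\,(h+1-j)} .
\]
Write $w:=W_1$ and $y:=w/(1-w)=Y_1/S$. From $\binom hj/(h+1-j)=\binom{h+1}j/(h+1)$ we get
\begin{align*}
\E_Y\Big[\frac{(\nu_1-1)_+}{h+1-\nu_1}\Big]
&\le\frac1{(h+1)(1-w)}\sum_{j=0}^{h+1}(j-1)_+\binom{h+1}jw^j(1-w)^{h+1-j}\\
&=\frac{(h+1)w-1+(1-w)^{h+1}}{(h+1)(1-w)}=y\int_0^1\big(1-(1-uw)^h\big)\,du\le y\,\varphi(hy),
\end{align*}
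where we used $1-uw\ge e^{-uy}$ for $u\in[0,1]$. As $S\ge(1-\eps)N$ on $\mathcal G$, it follows that
\[
N\,\E_Y\Big[\frac{(\nu_1-1)_+}{C_h}\Big]\le\frac{Ny}\theta\,\varphi(hy)=\frac{Y_1}{1-\eps}\,\varphi\Big(\frac{hY_1}S\Big)\le\frac{Y_1\,\varphi(hY_1/N)}{(1-\eps)^2}.
\]
Together with \eqref{Dnu} this proves the claim for $h\le n_0$. For $h>n_0$ we have $C_h\ge C_{n_0}$, and hence $D(h)\le D(n_0)+\psi(h)-\psi(n_0)\le D(n_0)+h/n_0$. The claim follows because $\chi$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDirichlet}]
Let $H$ and $\mu$ be as in Section \ref{SecEq}, and put $p_N:=\mu/N$. By \eqref{mu} and concavity, $(1-s_N)\chi(p_N)\le\chi(\pi_N)\le\chi(p_N)$. So it suffices to show $\chi(p_N)\sim s_N$. Fix $\eps\in(0,1)$. By stationarity,
\begin{equation}\label{meanbalance}
\E[H\Phi(H)]=\E[H]-\E[A]=s_N\mu .
\end{equation}

1. \emph{Upper bound.} Since $x\Phi(x)$ is convex, \eqref{meanbalance} gives $s_N\ge\Phi(\mu)$. On the event $\{Y_1\le\eps N,\ S\le(1+\eps)N\}$ we have $NW_1\ge Y_1/(1+2\eps)$. Thus \eqref{Philower} and the independence of $Y_1$ and $S$ yield
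\[
s_N\ge\frac{\PP(S\le(1+\eps)N)}{(1+2\eps)^2}\;\E\Big[Y\varphi\Big(\frac{(\mu-1)Y}N\Big);\,Y\le\eps N\Big].
\]
The probability tends to $1$ by the law of large numbers. Because $\varphi\le1$, the expectation is at least
\[
\chi\Big(p_N-\frac1N\Big)-\E[Y;\,Y>\eps N]\ \ge\ \chi(p_N)-\chi(1/N)-\frac{\chi(1/N)}{\varphi(\eps)}=\chi(p_N)-o(s_N).
\]
As $\eps$ was arbitrary, $\limsup\chi(p_N)/s_N\le1$. In particular $p_N\to0$.

2. \emph{Lower bound.} We apply \eqref{bal1} with $g\equiv1$ on $\N$, then Lemma \ref{LemDir}, and then Jensen's inequality for $\chi$. This gives
\[
s_N\le\E[D(H)]\le\frac{\chi(p_N)}{(1-\eps)^2}+N^2e^{-\beta N}+\frac{\E[H;\,H>n_0]}{n_0}.
\]
The second term is $o(s_N)$, because $s_N\gg\chi(1/N)\ge\chi(1)/N$. The function $w\mapsto w\varphi(n_0w)$ is convex and $\E[W_1]=1/N$, so \eqref{Philower} gives $\Phi(n_0+1)\ge\varphi(n_0/N)$. By \eqref{meanbalance} the third term is therefore at most
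\[
\frac{s_N\mu}{n_0\,\Phi(n_0+1)}\le\frac{s_N\,p_N}{(n_0/N)\,\varphi(n_0/N)}=o(s_N).
\]
Letting $\eps\to0$ we obtain $\liminf\chi(p_N)/s_N\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorDirichlet}]
By Fubini's theorem, $\chi(p)=\int_0^\infty(1-e^{-py})\,\PP(Y>y)\,dy$. As $p\to0$ this gives, in the three cases,
\[
\text{a) }\ \chi(p)\sim\frac{\E[Y^2]}2\,p,\qquad
\text{b) }\ \chi(p)\sim\gamma\,p\ln\frac1p,\qquad
\text{c) }\ \chi(p)\sim\frac{\gamma\,\Gamma(2-\alpha)}{\alpha-1}\,p^{\alpha-1}.
\]
Indeed, a) follows by dominated convergence, and so does c) after the substitution $z=py$. In case b) one has $\chi(p)=p\int_0^{1/p}\PP(Y>y)\,dy+O(p)$. In each case the assumption on $s_N$ says that $s_N\gg\chi(1/N)$, and inverting $\chi(\pi_N)\sim s_N$ gives the stated asymptotics of $\pi_N$ in terms of $s_N$.

It remains to find $\rho_N^2$ and to check M\"ohle's condition in case b). There $\E[(Y\wedge x)^2]\sim2\gamma\ln x$ and $\E[(Y\wedge x)^3]=O(x)$ as $x\to\infty$. On the event $\mathcal G$ from the proof of Lemma \ref{LemDir}, whose complement has exponentially small probability, we have $NW_1\le(Y_1\wedge N)/(1-\eps)$. On $\{S\le(1+\eps)N\}$ we have $NW_1\ge(Y_1\wedge\eps N)/(1+2\eps)$. Since $\eps$ is arbitrary, it follows that $\rho_N^2\sim2\gamma\ln N$ and $\E[W_1^3]=O(N^{-2})$. Hence $c_N\to0$ and $\E[W_1^3]=o(\E[W_1^2])$.
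\end{proof}

\end{document}
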